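\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem*{example*}{Example}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\head}[1]{\bigskip\noindent\textbf{#1}\par\nopagebreak\medskip}

\begin{document}

\title{Counting Small Patterns with Dyadic Boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Even-Zohar and Leng showed that every corner tree formula can be evaluated on a permutation of order $n$ in $\tilde O(n)$ time. We give a short proof that needs no search structure. It rests on the fact that any two points of the permutation lie in opposite quarters of exactly one dyadic box.

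The same fact gives their results on small patterns, without pattern identities or computer calculations. Once the dyadic levels of an occurrence are fixed, its inequalities become equations, and transitivity reduces these to a tree or a 4-cycle. Hence all 3-patterns, eight 4-patterns, and twenty-three independent combinations of 4-patterns can be counted in $\tilde O(n)$ time, and every 4-pattern in $\tilde O(n^{3/2})$ time and $\tilde O(n)$ space.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Much can be learned about a long permutation by examining a few entries at a time. View $\pi\in S_n$ as the point set $P=\{(i,\pi(i)):1\le i\le n\}$. An \emph{occurrence} of the \emph{pattern} $\sigma\in S_k$ is a set of $k$ points of $P$ whose heights, read from left to right, are ordered like~$\sigma$. We write $\#\sigma(\pi)$, or just $\#\sigma$, for the number of occurrences. Several rank statistics are made of these numbers. Kendall's correlation uses 2-patterns~\cite{Ken38}, and the independence test of Bergsma, Dassios and Yanagimoto uses 4-patterns~\cite{Yan70,BD14}.

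Even-Zohar and Leng~\cite{EL21} introduced \emph{corner trees} in order to compute such statistics quickly. We recall the definition in Section~\ref{trees}, and prove their main theorem there.

\begin{theorem}[{\cite[Theorem 1]{EL21}}]\label{main}
Every fixed corner tree formula can be evaluated on an input $\pi\in S_n$ in $\tilde O(n)$ time.
\end{theorem}

The original proof runs a dynamic program along the tree. At each vertex it sweeps the permutation, in a direction that depends on the label, while updating and querying a sum tree. Beniamini and Lavee~\cite{BL24} shorten this by quoting a two-dimensional range-sum structure. We keep the dynamic program and replace the rest by one exchange of summations, which is the same for all four labels.

Theorem~\ref{main} does not say which patterns can be counted, and in~\cite{EL21} this is the harder part. For instance, \textit{2143} is obtained by cancellation among ten corner trees. In Section~\ref{small} we apply our argument to the patterns themselves, and nothing has to cancel.

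\begin{theorem}[{\cite[Corollaries 2 and 3]{EL21}}]\label{eight}
The number $\#\sigma(\pi)$ is computable in $\tilde O(n)$ time if $\sigma$ has order at most three, or is one of 1234, 1243, 2134, 2143, 3412, 3421, 4312, 4321.
\end{theorem}

Up to normalization, the Bergsma--Dassios--Yanagimoto statistic is the sum of these eight counts in the permutation of ranks. The next statement thus follows by sorting the sample.

\begin{corollary}[{\cite[Corollary 4]{EL21}}]\label{bd}
For $n$ bivariate samples without ties, the Bergsma--Dassios--Yanagimoto statistic is computable in $\tilde O(n)$ time.
\end{corollary}

The following proposition was first established by computer. We explain the number $23$ as $8+15$, where $15$ counts the edges in a spanning tree of the four-dimensional cube.

\begin{proposition}[{\cite[Proposition 5]{EL21}}]\label{23}
Twenty-three linearly independent combinations of the counts $\#\sigma$, $\sigma\in S_4$, are computable in $\tilde O(n)$ time.
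\end{proposition}

For the remaining 4-patterns, Even-Zohar and Leng combine that computation with one of two special algorithms. One takes $\tilde O(n^{5/3})$ time and $\tilde O(n)$ space, and the other takes $\tilde O(n^{3/2})$ time and space~\cite[Theorems 6 and 7]{EL21}. Section~\ref{four} proves a statement that contains both, without using Proposition~\ref{23}.

\begin{theorem}\label{n32}
For every $\sigma\in S_4$, the number $\#\sigma(\pi)$ is computable in $\tilde O(n^{3/2})$ time and $\tilde O(n)$ space.
\end{theorem}

The closest earlier work is by Dudek and Gawrychowski~\cite{DG20}. They assign every occurrence to its smallest dyadic box and classify it by the number of points in each quarter. The case of one point per quarter is reduced to counting 4-cycles, and the other cases are handled separately with range queries. This yields $O(n^{1.48})$ time by fast matrix multiplication, and a computer-free proof that the sixteen remaining patterns are equally hard. We owe to them the use of these boxes for patterns and the role of 4-cycles.

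Our other tools are classical. Eliminating leaves is the standard method for acyclic queries~\cite{Yan81}. Dyadic boxes underlie range trees~\cite{Ben80}. Their use for splitting a relation into products is known in geometry as a biclique cover~\cite{Cha22}, and in database theory as a reduction of inequality joins to equality joins~\cite{TGR21}; see also~\cite{ACKO21}. We count 4-cycles by the method of Chiba and Nishizeki~\cite{CN85}. Everything we need is proved below.

Thus for Theorem~\ref{main} alone the ingredients are known, and the saving is the removal of the data structure. The new step is to fix all the dyadic levels of an occurrence at once, and to let the ultrametric inequality find a tree. It replaces the tree identities and the computer calculation of~\cite{EL21}, as well as the range-query cases of~\cite{DG20}.

\begin{remark*}
The notation $\tilde O$ hides powers of $\log n$. All our algorithms are deterministic and work with integers of $O(\log n)$ bits, so the statements hold on any standard random access machine. The uniform treatment of patterns does cost logarithms. It spends $O(n\log^6n)$ operations on Theorem~\ref{eight}, where the formulas of~\cite{EL21} spend $O(n\log n)$.
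\end{remark*}

\section{Trees and Boxes}\label{trees}

Write $x(p)$ and $y(p)$ for the coordinates of $p\in P$. A point $q$ is in the \emph{corner} \texttt{NE} of $p$ if $x(q)>x(p)$ and $y(q)>y(p)$. The corners \texttt{NW}, \texttt{SE}, \texttt{SW} are defined likewise, and $\bar c$ denotes the direction opposite to~$c$.

\begin{definition*}[\cite{EL21}]
A \emph{corner tree} $T$ is a rooted tree in which each vertex other than the root is labeled by one of the four directions. An \emph{occurrence} of $T$ assigns a point $p_v\in P$ to each vertex $v$, so that $p_v$ is in the corner $c$ of $p_u$ whenever $v$ has label $c$ and parent~$u$. The points need not be distinct. The number of occurrences is $\#T$. A \emph{corner tree formula} is a finite rational combination of such numbers.
\end{definition*}

\head{Dyadic Boxes}

Assume $n\ge2$ and let $L=\lceil\log_2n\rceil$. For $1\le s\le L$, cut $\{1,\dots,2^L\}$ into consecutive intervals of length $2^s$, the \emph{intervals of level $s$}. Each of these partitions refines the next. Write $a<_sb$ if $a$ is in the lower half and $b$ in the upper half of the same interval of level~$s$. An interval has two distinct numbers in different halves exactly when it is the smallest one containing both. Therefore
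\begin{equation}\label{level}
a<b\quad\Longleftrightarrow\quad a<_sb\ \text{ for some $s$,}\qquad\text{and this $s$ is unique.}
\end{equation}

A \emph{box of shape $(s,t)$} is the product of an interval of level $s$ and an interval of level~$t$. Every point lies in $L^2$ boxes, one of each shape. The midlines of a box $R$ cut it into quarters, and $R^c$ denotes the set of points of $P$ in the quarter in direction~$c$. By sorting the $nL^2$ pairs of a point and a box containing it, we list all nonempty boxes and their quarters in $\tilde O(n)$ time.

Applying~\eqref{level} to both coordinates gives a disjoint union over boxes,
\begin{equation}\label{corner}
\{(p,q): q\text{ is in the corner $c$ of }p\}\;=\;\bigsqcup_R\;R^{\bar c}\times R^{c}.
\end{equation}
Relations of this form are easy to sum over.

\begin{lemma}\label{leaf}
Let $T$ be a tree on $k$ vertices, with a set $A_v\subseteq P$ for each vertex and a relation $E_{uv}\subseteq P\times P$ for each edge. Suppose that each relation is given as a list of disjoint products $U\times V$ with $\sum(|U|+|V|)\le m$. Then the tuples with all $p_v\in A_v$ and all $(p_u,p_v)\in E_{uv}$ can be counted by $O(k(n+m))$ operations on integers not exceeding~$n^k$.
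\end{lemma}

\begin{proof}
Let $w_v$ be the indicator of $A_v$. We want the sum of $\prod_vw_v(p_v)$ over the tuples that satisfy the relations. Take a leaf $v$ with neighbor $u$, and sum over $p_v$ first. The total is unchanged if we delete $v$ and multiply each $w_u(p)$ by
$$ h(p)\;=\sum_{q\,:\,(p,q)\in E_{uv}}w_v(q)\;=\sum_{U\times V\,:\,p\in U}\;\;\sum_{q\in V}w_v(q). $$
For each product $U\times V$, compute the inner sum once and add it to $h(p)$ for all $p\in U$. This takes $O(n+m)$ operations. Repeat until one vertex is left, and add up its weights. Every number that arises counts tuples of at most $k$ points.
\end{proof}

\head{Proof of Theorem~\ref{main}}

By~\eqref{corner}, Lemma~\ref{leaf} applies to any corner tree, with $A_v=P$ and $m=nL^2$. A fixed formula involves a fixed number of trees, so it is evaluated in $\tilde O(n)$ time.\qed

\begin{remark*}
The finer bound of $O(kn\log n)$ operations noted in~\cite{EL21} is recovered by using~\eqref{level} for heights only. Say the leaf has label \texttt{SW}. For each level $t$, keep one counter per interval, initially zero, and read the points from left to right. If $y(p)$ is in the lower half of its interval, add $w_v(p)$ to that interval's counter. Otherwise, add the counter to $h(p)$. This pass contributes to $h(p)$ the weights of all $q$ with $x(q)<x(p)$ and $y(q)<_ty(p)$. Hence $L$ linear passes compute~$h$. This amounts to evaluating a sum tree one level at a time.
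\end{remark*}

\section{Small Patterns}\label{small}

Let $\sigma\in S_k$ with $2\le k\le4$, the case $k=1$ being trivial, and let $\tau=\sigma^{-1}$. An occurrence of $\sigma$ is a tuple $(p_1,\dots,p_k)$ with $x(p_1)<\dots<x(p_k)$ and $y(p_{\tau(1)})<\dots<y(p_{\tau(k)})$. By~\eqref{level}, there are unique levels such that
\begin{equation}\label{type}
x(p_i)<_{s_i}x(p_{i+1}),\qquad y(p_{\tau(i)})<_{t_i}y(p_{\tau(i+1)})\qquad(1\le i<k).
\end{equation}
We call $(s_1,\dots,s_{k-1};t_1,\dots,t_{k-1})$ the \emph{type} of the occurrence. There are at most $L^6$ types, so we may count each one separately.

\head{From Inequalities to Equations}

Fix a type. Think of $s_i$ as the level of the gap between positions $i$ and $i+1$ of~$\sigma$, and of $t_i$ as the level of the gap between values $i$ and $i+1$. For distinct indices $u$ and~$v$, let $s_{uv}$ be the largest level of a gap between the positions $u$ and~$v$, and $t_{uv}$ the largest level of a gap between the values $\sigma(u)$ and~$\sigma(v)$. Put $d(u,v)=(s_{uv},t_{uv})$. We compare such pairs, and take their maxima, coordinatewise. Given a third index $z$, a gap that separates $u$ from $v$ also separates $z$ from one of them. This gives the ultrametric inequality
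\begin{equation}\label{ultra}
d(u,v)\;\le\;\max\{d(u,z),\,d(z,v)\}.
\end{equation}

\begin{definition*}
The \emph{equation} $[uv]$ states that $p_u$ and $p_v$ lie in the same box of shape $d(u,v)$.
\end{definition*}

A relation $a<_sb$ says three things: $a$ is in the lower half of its interval of level~$s$, $b$~is in the upper half of its own, and these two intervals coincide. The first two conditions concern one point each. Let $A_v$ be the set of points that meet all the conditions of this kind that~\eqref{type} imposes on~$p_v$.

The occurrences of our type are then exactly the tuples in $A_1\times\dots\times A_k$ that satisfy all the equations. Indeed, \eqref{type} implies every equation, because numbers that share an interval also share one at every higher level. Conversely, the equations between consecutive positions, and between consecutive values, supply the common intervals that \eqref{type} requires.

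Each equation is a disjoint union of products $(R\cap P)\times(R\cap P)$, over the boxes of one shape. So Lemma~\ref{leaf} applies, with $m=2n$, as soon as the equations reduce to those along a tree. The only reduction we need is transitivity:
\begin{equation}\label{trans}
\text{if }d(a,b)\le d(a,c)\text{ and }d(b,c)\le d(a,c),\text{ then $[ab]$ and $[bc]$ imply $[ac]$.}
\end{equation}

\begin{example*}
For the pattern \textit{132} and the type $(1,3;2,4)$, we have $d(1,2)=(1,4)$, $d(1,3)=(3,2)$ and $d(2,3)=(3,4)$. Hence $[23]$ follows from $[12]$ and $[13]$.
\end{example*}

\head{Proof of Theorem~\ref{eight}}

Within a set of indices, call $z$ \emph{removable} if there is an index $u\ne z$ such that $d(z,u)\le d(z,v)$ for all $v\ne z$. In that case~\eqref{ultra} gives $d(u,v)\le d(z,v)$ for every $v\ne z,u$, so by~\eqref{trans} the equation $[zv]$ follows from $[zu]$ and $[uv]$. We may therefore attach $z$ to $u$ as a leaf, and continue with the equations among the other indices.

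Now observe that \emph{if $s_{zv}$ is the same for all $v\neq z$, then $z$ is removable}: choose $u$ to minimize $t_{zu}$. The same holds with the axes exchanged.

Any three indices $a<b<c$ satisfy $s_{ac}=\max\{s_{ab},s_{bc}\}$, so the observation applies to $a$ or to~$c$. Thus the equations among at most three indices always reduce to a tree. This settles $k\le3$, and shows that one removable index suffices for $k=4$.

Let $k=4$. If the maximum of $s_1,s_2,s_3$ is attained by $s_1$ or by $s_3$, then the observation applies to the index $1$ or $4$, respectively. If the maximum of $t_1,t_2,t_3$ is attained by $t_1$ or by $t_3$, then it applies to $\tau(1)$ or $\tau(4)$. Hence, for every 4-pattern, we can count all types in $\tilde O(n)$ time except for the \emph{central} ones, where
$$ s_2>s_1,s_3\qquad\text{and}\qquad t_2>t_1,t_3. $$

The eight patterns of the theorem are those for which $\{\sigma(1),\sigma(2)\}$ is $\{1,2\}$ or $\{3,4\}$. For them, a central type has $d(1,2)\le(s_2,t_2)=d(1,3)=d(1,4)$. The index $1$ is removable, and the proof is complete.\qed

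\head{Sixteen Patterns on a Cube}

Let $\sigma$ be one of the other sixteen 4-patterns. Call the indices $1,2$ \emph{west} and $3,4$ \emph{east}, and call $\tau(1),\tau(2)$ \emph{south} and $\tau(3),\tau(4)$ \emph{north}. Each of the combinations \texttt{SW}, \texttt{SE}, \texttt{NE}, \texttt{NW} belongs to exactly one index, so these four pairs are the \emph{sides} of a 4-cycle.

The pattern is specified by four free binary comparisons, one for each side: the horizontal order of the west pair and of the east pair, and the vertical order of the south pair and of the north pair. This identifies the sixteen patterns with the vertices of a four-dimensional cube. An edge of the cube swaps the first two entries, the last two entries, the values $1,2$, or the values $3,4$.

In a central occurrence, the four points lie in one box of shape $(s_2,t_2)$. Its midlines pass through the two middle gaps, so each quarter holds one point. Conversely, take one point from each quarter of a box of shape $(s,t)$. They form one of the sixteen patterns, with $s_1,s_3<s_2=s$ and $t_1,t_3<t_2=t$. In particular, the occurrence is central and it determines the box.

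\begin{proof}[Proof of Proposition~\ref{23}]
We claim that $\#\sigma+\#\sigma'$ is computable in $\tilde O(n)$ time for every edge $\sigma\sigma'$ of the cube. Only the central occurrences remain to be counted. By symmetry, suppose that $\sigma$ and $\sigma'$ differ on the west side. Their central occurrences together are the quadruples with one point in each quarter of a box, which satisfy the south, east and north comparisons.

Fix the shape $(s_2,t_2)$ of the box, and the levels $t_1<t_2$, $s_3<s_2$, $t_3<t_2$ of these three comparisons. Each point must lie in the prescribed quarter of its own box of shape $(s_2,t_2)$, and in the prescribed half of its interval for each of its comparisons. These are conditions on single points. In addition, the south, east and north pairs must share boxes of shapes
$$ (s_2,t_1),\qquad(s_3,t_2),\qquad(s_2,t_3). $$
No more is required, as these three equations already put all four points in one box of shape $(s_2,t_2)$. They form a path, so Lemma~\ref{leaf} applies. Summing over at most $L^5$ choices of levels proves the claim.

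The fifteen sums along a spanning tree of the cube are linearly independent. Indeed, in a nontrivial combination the edges with nonzero coefficients form a forest, and the pattern at a leaf of this forest cannot cancel. The eight 4-patterns of Theorem~\ref{eight} are not on the cube, and they bring the total to twenty-three.
\end{proof}

\begin{remark*}
The vector orthogonal to all twenty-three combinations has coefficients $+1$ and $-1$ on the two color classes of the cube. This is the vector $N$ that was computed in~\cite[Section 3]{EL21}.
\end{remark*}

\section{All 4-Patterns}\label{four}

It is left to count a central type of one of the sixteen patterns. The two diagonals of the above 4-cycle have $d=(s_2,t_2)$, which is the largest value of~$d$. By~\eqref{trans}, their equations follow from those of the sides.

Form a multigraph with four layers of vertices, one for each side. The vertices in the layer of the side $uv$ are the boxes of shape $d(u,v)$. Every index $v$ belongs to two sides. For each $p\in A_v$, add an edge between the two boxes that contain $p$ in those two layers. Discard isolated vertices. There are at most $4n$ edges, and a tuple in $A_1\times\dots\times A_4$ satisfies the four side equations exactly when its four edges form a cycle.

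\begin{lemma}[after \cite{CN85}]\label{cycles}
Consider a multigraph with $m$ edges and no isolated vertices, whose edges join cyclically consecutive layers $V_0,V_1,V_2,V_3$. The cycles with one vertex in each layer, with parallel edges distinguished, can be counted in $\tilde O(m^{3/2})$ time and $\tilde O(m)$ space.
\end{lemma}

\begin{proof}
Sort the vertices by degree, from largest to smallest. For each vertex $z$ in turn, count the cycles through $z$ that avoid all earlier vertices. Say $z\in V_0$. This number is $\sum_{z'\in V_2}a(z')\,b(z')$, where $a(z')$ and $b(z')$ count the two-edge paths from $z$ to $z'$, through $V_1$ and through $V_3$ respectively, that avoid earlier vertices.

To find $a$ and $b$, tally the number $\mu(r)$ of edges from $z$ to each later neighbor~$r$. Then read the edge list of each such $r$ once. For every edge from $r$ to a later $z'\in V_2$, add $\mu(r)$ to $a(z')$ or $b(z')$, according to the layer of~$r$. Only the counters that were touched need to be read and reset.

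If $z$ has degree $\Delta$, then we read at most $\Delta$ lists, each of length at most $\Delta$, and of total length at most $2m$. The cost is $O(\Delta+\min\{\Delta^2,2m\})=O(\Delta\sqrt m)$ operations. The degrees add up to $2m$, and we keep $O(m)$ counters.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{n32}]
Go through the $L^6$ types, reusing the memory. Apply Lemma~\ref{cycles} to the central types of the sixteen patterns. Every other case takes $\tilde O(n)$ time and space by the proof of Theorem~\ref{eight}.
\end{proof}

\section{Discussion}\label{discuss}

We close with three questions suggested by these proofs.

\begin{enumerate}
\setlength\itemsep{0.5em}
\item
The passage from a pattern to equations works for every $k$, with $L^{2k-2}$ types. Which systems remain when no index is removable? Do they give a short route to the bounds known for orders five to seven~\cite{BL24,BE26}?
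\item
We proved that every combination of 4-patterns orthogonal to $N$ is computable in nearly linear time. The calculation in~\cite{EL21} also shows that these are exactly the combinations spanned by corner trees with at most four vertices, which we have neither used nor reproved. Does the cube explain this as well?
\item
Can many types be counted in one pass, so as to reach $O(n\log n)$ operations in Theorem~\ref{eight} without returning to pattern identities?
\end{enumerate}

\end{document}
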